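\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\Lou}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Ellipsoids and level sets for Ornstein--Uhlenbeck torsion]{The Ornstein--Uhlenbeck torsion function:\\ concavity on centered ellipsoids and\\ non-convex level sets on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solution $u$ of $-\Delta u+x\cdot\nabla u=1$ with zero boundary values on a bounded convex domain in $\R^n$. In each dimension $n\ge2$ we construct a smooth, uniformly convex, centrally symmetric domain on which $u$ has a non-convex superlevel set. Thus neither $\sqrt u$ nor $\log u$ need be concave, which answers a question of Nguyen and Stancu. For each $\alpha\in(0,\frac12)$, the power $u^\alpha$ is concave on all convex domains in a small enough ball about the origin, and this is false for $\alpha=\frac12$. On an ellipsoid centered at the origin, in any dimension, we show that $u$ is an average of one-dimensional solutions. It follows that $D^2u\le D^2u(0)<0$, which extends the known concavity results for balls and planar ellipses. In high dimensions, concavity fails for a ball that is not centered at the origin.
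\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Ornstein--Uhlenbeck operator
\[
\Lou u=\Delta u-x\cdot\nabla u
\]
plays the role of the Laplacian when $\R^n$ carries the standard Gaussian measure. Its torsion problem on a bounded convex domain $\Om$ is
\begin{equation}\label{eq:torsion}
-\Lou u=1\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
and we call the solution $u=u_\Om$ the torsion function of $\Om$.

The classical torsion function of a convex domain has a concave square root, by theorems of Makar-Limanov \cite{ML71} and Kennington \cite{Ken85}. Some results of this kind carry over to $\Lou$: the first Dirichlet eigenfunction of a convex domain is log-concave \cite{CFLS24,CQS26}. Others do not: Brunn--Minkowski-type inequalities for the Gaussian torsional rigidity fail \cite{MSS26,NSBM}. The concavity of $u$ was studied by Nguyen and Stancu \cite{NS}. They found smooth, uniformly convex, centrally symmetric domains on which $u$ is not concave, and left open whether $\sqrt u$ or $\log u$ is always concave. They also proved that $D^2u\le-\frac1nI$ on centered balls and that $D^2u<0$ on centered ellipses in the plane. Here we answer their question and strengthen both of their main theorems.

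Symmetry and centering always refer to the origin. We call a bounded convex domain \emph{smooth and uniformly convex} if its boundary is $C^\infty$ with positive principal curvatures.

\begin{theorem}\label{thm:level}
In every dimension $n\ge2$ there is a centrally symmetric, smooth and uniformly convex domain whose torsion function $u$ has a non-convex superlevel set $\{u>c\}$. In particular, $f(u)$ is not concave for any strictly increasing function $f$.
\end{theorem}

The construction starts from a large rhombus with an angle smaller than $\pi/9$. Very near the vertex of this angle, $u$ is close to a quadratic polynomial. A little farther in, the drift makes $u$ much larger. Blowing up at the scale of the transition, we obtain the sum of the polynomial and a positive harmonic function on a wedge, and this sum has non-convex superlevel sets (Proposition~\ref{prop:rhombus}). For nonlinear equations on convex domains, non-convex level sets were found by Wang \cite{Wang14}, by Hamel, Nadirashvili and Sire \cite{HNS16}, and by Zhang \cite{Zhang26}.

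Such examples cannot be small. On small domains, every exponent below the classical one survives, while the classical exponent does not.

\begin{theorem}\label{thm:small}
Let $n\ge2$ and $\rho>0$.
\begin{enumerate}
\item[(a)] If $\frac13<\alpha<\frac12$ and
$4\rho^2e^{\rho^2/2}\le(1-2\alpha)(3\alpha-1)/\alpha^2$,
then $u_\Om^\alpha$ is concave for every convex domain $\Om\subset B_\rho(0)$.
\item[(b)] There is a centrally symmetric, smooth and uniformly convex domain $\Om\subset B_\rho(0)$ for which $\sqrt{u_\Om}$ is not concave.
\end{enumerate}
\end{theorem}

For example, $u^{2/5}$ is concave on every convex domain in $B_{1/5}(0)$, and hence so are $\log u$ and all smaller positive powers. Part (a) uses the concavity maximum principle of Korevaar \cite{Kor83} and Kennington \cite{Ken85}.

For ellipsoids we have a formula in terms of the entire function
\begin{equation}\label{eq:Phi}
\Phi(s)=\sum_{j\ge1}\frac{2^{j-1}(j-1)!}{(2j)!}\,s^{2j}=\frac{s^2}2+\frac{s^4}{12}+\cdots,
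\qquad \Phi''-s\Phi'=1 .
\end{equation}

\begin{theorem}\label{thm:ellipsoid}
Let $n\ge1$, let $M$ be a positive definite symmetric matrix, and let $u$ be the torsion function of $E=\{x\in\R^n:|Mx|<1\}$.
\begin{enumerate}
\item[(a)] There is a probability measure $\sigma$ with support $\Sph^{n-1}$ such that
\begin{equation}\label{eq:rep}
u(x)=u(0)-\int_{\Sph^{n-1}}\Phi(\theta\cdot x)\,d\sigma(\theta),\qquad x\in\overline E .
\end{equation}
\item[(b)] The function $u$ is concave. More precisely, for $x\in\overline E\setminus\{0\}$,
\begin{equation}\label{eq:hess}
D^2u(x)<D^2u(0)\le-\frac{M^2}{1+\tr M^2}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus $D^2u(0)$ is the best constant upper bound for the Hessian. Its trace is $-1$ by \eqref{eq:torsion}, so it equals $-\frac1nI$ for a ball, and Theorem~\ref{thm:ellipsoid} contains both parts of \cite[Thm.~1.2]{NS}. The proof for ellipses in \cite{NS} rests on a deformation and on planar boundary identities. Ours uses a duality: the kernel $\Phi(Mx\cdot y)$ solves $\Lou v=1$ in either variable when the other lies on $\partial E$. The measure $\sigma$ is the image under $M$ of the $\Lou$-harmonic measure of $E$ at the origin.

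The assumption that $E$ is centered cannot be removed from the theorem.

\begin{theorem}\label{thm:offcenter}
For all sufficiently large $n$, the torsion function of the ball in $\R^n$ with center $\frac74\sqrt n\,e_1$ and radius $2\sqrt n$ is not concave.
\end{theorem}

We have not determined the least dimension in which an off-center ellipsoid can have a non-concave torsion function. In particular, the case of off-center ellipses in the plane is not settled here.

After the preliminaries of Section~\ref{sec:prelim}, Theorems~\ref{thm:level} and~\ref{thm:small} are proved in Sections~\ref{sec:level} and~\ref{sec:small}. Sections~\ref{sec:ellipsoid} and~\ref{sec:offcenter}, which are independent of those two, contain the proofs of Theorems~\ref{thm:ellipsoid} and~\ref{thm:offcenter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regularity and comparison}

On a bounded convex domain, the Dirichlet problem for $\Lou$ with constant right side and continuous boundary data is uniquely solvable in $C^\infty(\Om)\cap C(\overline\Om)$. The solution is smooth up to the boundary when the boundary and the data are smooth \cite[Thms.~6.13, 6.17, 6.19]{GT}. We use freely the weak and strong maximum principles and the Hopf lemma for $\Lou-c$ with $c\ge0$ \cite[Ch.~3]{GT}. In particular, $u_\Om>0$ in $\Om$. Differentiation of \eqref{eq:torsion} gives
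\begin{equation}\label{eq:diff}
\Lou u_i=u_i,\qquad \Lou u_{ij}=2u_{ij}.
\end{equation}

We need the Harnack inequality in the following form, which follows from \cite[Thms.~8.17, 8.18]{GT} by a chain of balls. If $U\ge0$ solves $\Delta U+b\cdot\nabla U=-1$ in a domain $G$, with $|b|\le\Lambda$, and $K\subset G$ is compact, then
\begin{equation}\label{eq:harnack}
\max_KU\le C\bigl(1+\min_KU\bigr),\qquad C=C(K,G,\Lambda).
\end{equation}

\subsection{Notation}

Inequalities between symmetric matrices are meant in the sense of quadratic forms, and $B_\rho=B_\rho(0)$. A function is \emph{quasi-concave} if all its superlevel sets are convex. Equivalently, on each segment it is bounded below by the smaller of its two endpoint values.

By \eqref{eq:Phi},
\begin{equation}\label{eq:ridge}
\Lou\bigl[\Phi(e\cdot x)\bigr]=1\qquad\text{for every unit vector }e.
\end{equation}
For $s\ge0$, convexity gives $s\Phi'\ge\Phi$, so $(\Phi'-\frac s2\Phi)'=1+\frac12(s\Phi'-\Phi)>0$. Therefore $\Phi'\ge\frac s2\Phi$, the function $e^{-s^2/4}\Phi(s)$ increases on $[0,\infty)$, and
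\begin{equation}\label{eq:growth}
\Phi(H-d)\le e^{-Hd/4}\,\Phi(H)\qquad\text{for }0\le d\le H.
\end{equation}

\subsection{Support functions and smoothing}

Write $h_\Om(\nu)=\sup_{x\in\Om}x\cdot\nu$ for $\nu\in\Sph^{n-1}$. The next two lemmas are a version of the smoothing argument of \cite[Lemmas~3.2 and~3.3]{NS}.

\begin{lemma}\label{lem:barrier}
Let $\Om\subset B_\rho$ be a convex domain and set $K_\rho=2\rho e^{\rho^2/2}$. Then
\[
u_\Om(x)\le K_\rho\bigl(h_\Om(\nu)-x\cdot\nu\bigr)\qquad\text{for }x\in\overline\Om,\ \nu\in\Sph^{n-1}.
\]
If $\partial\Om$ is smooth, then $|\nabla u_\Om|\le K_\rho$ on $\overline\Om$.
\end{lemma}

\begin{proof}
Let $u=u_\Om$, $h=h_\Om(\nu)$ and $w(s)=\int_s^he^{t^2/2}\int_{-\rho}^te^{-r^2/2}\,dr\,dt$. Then $w''-sw'=-1$, and $0\le w(s)\le K_\rho(h-s)$ on $[-\rho,h]$. By comparison, $u(x)\le w(x\cdot\nu)$. If $\partial\Om$ is smooth, taking for $\nu$ the outer normal at a boundary point gives $|\nabla u|\le K_\rho$ there. This bound extends to $\Om$ because $\Lou|\nabla u|^2=2|D^2u|^2+2|\nabla u|^2\ge0$ by \eqref{eq:diff}.
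\end{proof}

\begin{lemma}\label{lem:smooth}
Every bounded convex domain $\Om$ contains smooth and uniformly convex domains $\Om_j$, centrally symmetric if $\Om$ is, such that each $x\in\Om$ lies in $\Om_j$ for large $j$ and $u_{\Om_j}(x)\to u_\Om(x)$.
\end{lemma}

\begin{proof}
By \cite[\S3.4]{Sch14}, there are smooth and uniformly convex domains $\Om_j$, symmetric if $\Om$ is, with $\delta_j:=\max|h_{\Om_j}-h_\Om|\to0$. After homotheties with ratios tending to $1$, centered at an interior point (the origin in the symmetric case), we may assume $\Om_j\subset\Om$. A point of $\Om$ at distance more than $\delta_j$ from $\partial\Om$ lies in $\Om_j$. Choose $\rho$ with $\Om\subset B_\rho$. At $x\in\partial\Om_j$, Lemma~\ref{lem:barrier} with the outer normal of $\Om_j$ gives $u_\Om(x)\le K_\rho\delta_j$. Hence $0\le u_\Om-u_{\Om_j}\le K_\rho\delta_j$ in $\Om_j$ by the maximum principle.
\end{proof}

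\section{Non-convex level sets on uniformly convex domains}\label{sec:level}

For $0<\eps\le\frac15$ and $R>0$, consider the double cone
\[
D_R=\bigl\{(x_1,x')\in\R\times\R^{n-1}:\ |x'|<\eps(R-|x_1|)\bigr\}\subset B_R,
\]
with vertex $p_R=-Re_1$ and torsion function $u_R$. We first expand $u_R$ at the vertex (Lemma~\ref{lem:vertex}). In the plane, we then classify the possible blow-up limits and test them for quasi-concavity (Lemma~\ref{lem:wedge}). Proposition~\ref{prop:rhombus} selects the scale of the blow-up.

\begin{lemma}[Expansion at the vertex]\label{lem:vertex}
Let $n\ge2$ and $\lambda=2(n-1-\eps^2)$. For fixed $R$, as $z\to0^+$,
\[
u_R(p_R+ze_1)=\eps^2z^2\Bigl(\frac1\lambda+\kappa z\Bigr)+O(z^4),
\qquad \kappa=\frac{2\eps^2R}{\lambda(\lambda-4\eps^2)}>0 .
\]
\end{lemma}

\begin{proof}
In the coordinates $z=x_1+R$ and $x'$, we have $\Lou=\Delta+(R-z)\partial_z-x'\cdot\nabla_{x'}$, and near $p_R$ the domain is $\{|x'|<\eps z\}$. There $P=\eps^2z^2-|x'|^2$ satisfies
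\[
\Lou P=-\lambda+2\eps^2Rz+O(z^2),\qquad
\Lou(zP)=-(\lambda-4\eps^2)z+O(z^2).
\]
So $w=(\lambda^{-1}+\kappa z)P$ vanishes on the lateral boundary, and $\Lou(u_R-w)=O(z^2)$. The function $b=z^2(2\eps^2z^2-|x'|^2)$ satisfies $\eps^2z^4\le b\le2\eps^2z^4$ and
\[
\Delta b=24\eps^2z^2-2|x'|^2-2(n-1)z^2\le-z^2 .
\]
The drift term in $\Lou b$ is $O(z^3)$, so $\Lou b\le-z^2/2$ in $D_R\cap\{z<\delta\}$ for small $\delta$. For large $C$, the functions $Cb\pm(u_R-w)$ are therefore supersolutions in this set and are nonnegative on its boundary. Hence $|u_R-w|\le Cb$ there.
\end{proof}

In the next two statements we take
\[
n=2,\qquad k>9,\qquad \vartheta=\frac{\pi}{2k},\qquad \eps=\tan\vartheta<\frac15 .
\]
Then $D_R$ is a rhombus with angle $\pi/k$ at $p_R$. Set
\[
W=\{y\in\R^2:|y_2|<\eps y_1\},\qquad
U_0(y)=\frac{\eps^2y_1^2-y_2^2}{2(1-\eps^2)},\qquad a=U_0(e_1),
\]
so that $\Delta U_0=-1$ and $U_0=0$ on $\partial W$.

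\begin{lemma}[Solutions on the wedge]\label{lem:wedge}
Let $U\in C^2(W)\cap C(\overline W)$ satisfy $U\ge0$ and $\Delta U=-1$ in $W$, $U=0$ on $\partial W$, and $U(e_1)=a+1$. Then $U$ is not quasi-concave.
\end{lemma}

\begin{proof}
Use polar coordinates $(s,\psi)$, with $\psi\in(0,\pi/k)$ measured from one side of $W$. The function $U-U_0$ is harmonic and vanishes on $\partial W$, so by reflection it is smooth up to the two open sides. For $j\ge1$, the coefficient
\[
c_j(s)=\int_0^{\pi/k}(U-U_0)(s,\psi)\sin(jk\psi)\,d\psi
\]
solves $s^2c_j''+sc_j'=(jk)^2c_j$ and is bounded near $0$. It is therefore a multiple of $s^{jk}$. Since $U\ge0$ and $|\sin jk\psi|\le j\sin k\psi$, we have $|c_j(s)|\le jc_1(s)+O(s^2)=O(s^k)$ as $s\to\infty$. Thus $c_j=0$ for $j\ge2$, and the value at $e_1$ gives
\[
U=U_0+s^k\sin k\psi .
\]

The inner normal derivative of $U$ along the side $\psi=0$ is
\[
q(s)=q_0s+ks^m,\qquad m=k-1>8,
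\]
with a constant $q_0>0$. At the point where $ks^{m-1}=q_0/6$,
\[
q^3\Bigl(\frac1q\Bigr)''=2q'^2-qq''
=\frac{q_0^2}{36}\bigl[2(m+6)^2-7m(m-1)\bigr]
=-\frac{q_0^2}{36}(m-8)(5m+9)<0 .
\]
Hence there are $s_0,s_1>0$ such that
\[
\tau:=\frac12\Bigl(\frac1{q(s_0)}+\frac1{q(s_1)}\Bigr)\,q\Bigl(\frac{s_0+s_1}2\Bigr)<1 .
\]
For small $\eta>0$ and $i=0,1$, move from the point $s=s_i$ of the side a distance $\eta/q(s_i)$ along the inner normal. At the two resulting points, $U=\eta+O(\eta^2)$. At their midpoint, $U=\tau\eta+O(\eta^2)$. So $U$ is not quasi-concave.
\end{proof}

The last step is in the spirit of \cite{KM93} and \cite[Lemma~3.1]{NS}, where concavity is ruled out by the variation of the flux $q$ along a flat side. To rule out quasi-concavity we need more, namely that $1/q$ is not convex.

\begin{proposition}[Large rhombi]\label{prop:rhombus}
For all sufficiently large $R$, the torsion function $u_R$ of the rhombus $D_R$ is not quasi-concave.
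\end{proposition}

\begin{proof}
For $r>0$, the function $U_{R,r}(y)=r^{-2}u_R(p_R+ry)$ is positive in $W\cap\{y_1<R/r\}$, vanishes on the adjacent part of $\partial W$, and solves
\begin{equation}\label{eq:scaled}
\Delta U+(rR\,e_1-r^2y)\cdot\nabla U=-1 .
\end{equation}

\emph{The choice of scale.} Let $\nu_\pm=(\sin\vartheta,\pm\cos\vartheta)$ and $H=R\sin\vartheta$, so that $D_R$ is the intersection of the two strips $\{|\nu_\pm\cdot x|<H\}$. By \eqref{eq:ridge} and comparison,
\[
u_R(x)\ge\tfrac12\bigl[\Phi(H)-\Phi(\nu_+\cdot x)-\Phi(\nu_-\cdot x)\bigr].
\]
Let $\ell=8/\sin^2\vartheta$. For large $R$, the point $x=p_R+\ell R^{-1}e_1$ has $|\nu_\pm\cdot x|=H-8/H$. By \eqref{eq:growth} and $e^{-2}<\frac14$, we get $u_R(x)\ge\Phi(H)/4$. Thus $U_{R,1/R}(\ell e_1)\to\infty$ as $R\to\infty$. For $r=1/R$, the drift in \eqref{eq:scaled} is locally bounded, uniformly in $R\ge1$. So \eqref{eq:harnack} yields
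\[
U_{R,\delta/R}(e_1)=\delta^{-2}\,U_{R,1/R}(\delta e_1)\to\infty\qquad\text{for each fixed }\delta>0.
\]
On the other hand, $U_{R,r}(e_1)\to a$ as $r\to0$ for each fixed $R$, by Lemma~\ref{lem:vertex}. For large $R$ there is therefore a smallest $r_R>0$ with $U_{R,r_R}(e_1)=a+1$, and $Rr_R\to0$. Put $U_R=U_{R,r_R}$. The drift in the equation for $U_R$ tends to zero uniformly on bounded sets.

\emph{The limit.} Suppose that $u_R$ is quasi-concave along a sequence $R\to\infty$. By \eqref{eq:harnack} and interior Schauder estimates, a subsequence of $U_R$ converges in $C^2_{\mathrm{loc}}(W)$ to a function $U\ge0$ with $\Delta U=-1$ and $U(e_1)=a+1$. As a pointwise limit of quasi-concave functions, $U$ is quasi-concave. To contradict Lemma~\ref{lem:wedge}, it remains to show that $U$ tends to zero at each $\zeta\in\partial W$.

\emph{Boundary values.} If $x\in D_R$ and $|t|\le|x_1|$, then $(t,0)$ lies in the convex hull of the four points $(\pm x_1,\pm x_2)$. Since $u_R$ is even in each variable and quasi-concave, $u_R(x)\le u_R(t,0)$. With $T=\zeta_1+1$, it follows for large $R$ in the subsequence that
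\[
U_R\le U_R(Te_1)\le C\qquad\text{on }W\cap B_1(\zeta),
\]
where $C\ge1$ is independent of $R$. Let $d(y)$ be the distance from $y\in W$ to the line containing a side of $W$ through $\zeta$, and set
\[
V(y)=C\bigl(|y-\zeta|^2+4d-3d^2\bigr).
\]
On the closure of $W\cap B_1(\zeta)$ we have $0\le d\le1$, so $V\ge C|y-\zeta|^2$. Hence $V\ge U_R$ on the boundary of this set. Since $\Delta V=-2C$, the function $V$ is a supersolution of the equation for $U_R$ when $R$ is large. Thus $0\le U\le V$ near $\zeta$, and $V(\zeta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Fix a rhombus $D$ given by Proposition~\ref{prop:rhombus}. There are points $x^0,x^1\in D$ and a point $x^*$ on the segment between them such that
\begin{equation}\label{eq:three}
u_D(x^*)<\min\{u_D(x^0),u_D(x^1)\}.
\end{equation}
If $n=2$, let $\Om=D$. If $n\ge3$, let $\Om=D\times(-T,T)^{n-2}$, where for a given $\eta\in(0,1)$ we choose $T$ with $\eta\,\Phi(T)\ge(n-2)\max u_D$. Then \eqref{eq:ridge} and comparison give
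\[
(1-\eta)\,u_D(x_1,x_2)-\frac{\eta}{n-2}\sum_{i=3}^n\Phi(x_i)\le u_\Om(x)\le u_D(x_1,x_2).
\]
For small $\eta$, inequality \eqref{eq:three} therefore holds for $u_\Om$ at the corresponding points of $D\times\{0\}$. In both cases, it persists for the symmetric domains $\Om_j$ of Lemma~\ref{lem:smooth} with $j$ large. Finally, if $f$ is strictly increasing and $f(u)$ is concave, then $u$ is quasi-concave.
\end{proof}

\section{Power concavity on small domains}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
By Lemma~\ref{lem:smooth}, we may assume that $\Om$ is smooth and uniformly convex. Set $\mu=\frac1\alpha-2\in(0,1)$ and $\tau=\frac12\mu(1-\mu)$. The hypothesis says that $\rho K_\rho\le\tau$. The function $v=u^\alpha$ satisfies
\begin{equation}\label{eq:v}
-\Delta v=(1+\mu)\frac{|\nabla v|^2}{v}+\alpha v^{-1-\mu}-x\cdot\nabla v .
\end{equation}
Write $x_t=(1-t)x_0+tx_1$, and suppose that
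\[
\mathcal C(x_0,x_1,t)=(1-t)v(x_0)+tv(x_1)-v(x_t)
\]
has a positive maximum over $\overline\Om\times\overline\Om\times[0,1]$, attained at $(x_0,x_1,t)$. Then $0<t<1$ and $x_0\ne x_1$, so $x_t\in\Om$. Neither $x_0$ nor $x_1$ lies on $\partial\Om$. Indeed, by the Hopf lemma, moving such a point inward by a small distance $\eta$ would raise its value of $v$ by at least $c\eta^\alpha$, with $c>0$, and change $v(x_t)$ by $O(\eta)$. The first-order conditions are
\begin{equation}\label{eq:first}
\nabla v(x_0)=\nabla v(x_1)=\nabla v(x_t)=:p,\qquad
\delta:=v(x_1)-v(x_0)=p\cdot(x_1-x_0).
\end{equation}

For $z>0$ let $F_1(z)=(1+\mu)|p|^2/z$, $F_2(z)=\alpha z^{-1-\mu}$ and $F=F_1+F_2$. For $s\in[0,1]$ put
\[
z_s=(1-s)v(x_0)+sv(x_1),\qquad b(s)=F(z_s)-x_s\cdot p .
\]
Since $F$ is strictly decreasing and $v(x_t)<z_t$, equation \eqref{eq:v} gives
\begin{equation}\label{eq:b}
-\Delta v(x_0)=b(0),\qquad-\Delta v(x_1)=b(1),\qquad-\Delta v(x_t)>b(t).
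\end{equation}

We claim that $b>0$ and that $1/b$ is convex. Evaluate $\nabla v=F_2(v)\nabla u$ at the endpoint where $v$ is larger. Since $F_2$ decreases, Lemma~\ref{lem:barrier} gives $|p|\le K_\rho F_2(z_s)$ for all $s$. Hence $|x_s\cdot p|\le\tau F_2(z_s)$, and
\[
0<b\le F_1+(1+\tau)F_2,
\]
where $F_1$, $F_2$ and $F$ are now evaluated at $z_s$. By \eqref{eq:first}, $b'=\delta(F'-1)$ and $b''=\delta^2F''$. As $F'<0$, we obtain $2b'^2-bb''\ge\delta^2(2F'^2-bF'')$. Moreover,
\begin{align*}
z_s^2\,(2F'^2-bF'')
&\ge2\bigl(F_1+(1+\mu)F_2\bigr)^2-\bigl(F_1+(1+\tau)F_2\bigr)\bigl(2F_1+(1+\mu)(2+\mu)F_2\bigr)\\
&=\tfrac12\mu^2(1+\mu)^2F_2^2\ge0 .
\end{align*}
This proves the claim.

Let $\lambda_i=1/b(i)$ for $i=0,1$, and $\lambda=(1-t)\lambda_0+t\lambda_1$. By the claim, $\lambda\ge1/b(t)$. For each unit vector $e$, the function $\eta\mapsto\mathcal C(x_0+\eta\lambda_0e,\,x_1+\eta\lambda_1e,\,t)$ has a maximum at $0$. Summing its second derivatives over an orthonormal basis and using \eqref{eq:b}, we find
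\[
0\ge-(1-t)\lambda_0^2b(0)-t\lambda_1^2b(1)-\lambda^2\Delta v(x_t)
>-\lambda+\lambda^2b(t)\ge0 .
\]
This contradiction shows that $\mathcal C\le0$, so $v$ is concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
Take the double cone $D_\rho\subset B_\rho$ in $\R^n$ with $\eps=\frac15$. If $\sqrt{u_\rho}$ were concave, then $z^{-1}\sqrt{u_\rho(p_\rho+ze_1)}$ would be nonincreasing in $z$, because $u_\rho(p_\rho)=0$. By Lemma~\ref{lem:vertex}, the square of this quotient is $\eps^2(\lambda^{-1}+\kappa z)+O(z^2)$ with $\kappa>0$, which exceeds its limit at $0$ for small $z>0$. So the concavity inequality for $\sqrt{u_\rho}$ fails at three collinear points of $D_\rho$. By Lemma~\ref{lem:smooth}, it fails at the same points for a centrally symmetric, smooth and uniformly convex subdomain.
\end{proof}

\section{Ellipsoids: the integral formula and the Hessian bound}\label{sec:ellipsoid}

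\subsection{The duality}

Let $E=\{|Mx|<1\}$ and $u=u_E$. For $f\in C(\partial E)$, let $v_f$ solve $\Lou v_f=0$ in $E$ with boundary values $f$. The linear functional $f\mapsto v_f(0)$ is positive and sends $1$ to $1$. Hence there is a probability measure $\omega$ on $\partial E$, the $\Lou$-harmonic measure at the origin, such that
\begin{equation}\label{eq:mean}
v(0)=\int_{\partial E}v\,d\omega\qquad\text{whenever }v\in C^2(E)\cap C(\overline E)\text{ and }\Lou v=0 .
\end{equation}
By the strong maximum principle, the support of $\omega$ is all of $\partial E$.

\begin{proof}[Proof of Theorem~\ref{thm:ellipsoid}(a)]
For a unit vector $e$, the function $v(y)=u(y)+\Phi(e\cdot y)$ satisfies $\Lou v=0$ by \eqref{eq:ridge}. So \eqref{eq:mean} gives
\begin{equation}\label{eq:isotropy}
\int_{\partial E}\Phi(e\cdot y)\,d\omega(y)=u(0)\qquad\text{for every }e\in\Sph^{n-1}.
\end{equation}
Using the symmetry of $M$, define the smooth function
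\[
w(x)=\int_{\partial E}\Phi(Mx\cdot y)\,d\omega(y)=\int_{\partial E}\Phi(x\cdot My)\,d\omega(y),\qquad x\in\R^n.
\]
If $x\in\partial E$, then $Mx$ is a unit vector, so the first expression and \eqref{eq:isotropy} give $w(x)=u(0)$. If $y\in\partial E$, then $My$ is a unit vector, so the second expression and \eqref{eq:ridge} give $\Lou w=1$. Thus $u(0)-w$ solves \eqref{eq:torsion}, and it equals $u$ by uniqueness. This is \eqref{eq:rep}, with $\sigma$ the image of $\omega$ under $y\mapsto My$.
\end{proof}

The identity $Mx\cdot y=x\cdot My$ has classical uses on ellipsoids. It underlies Ivory's lemma in potential theory (see \cite{KL14}) and the symmetric plane-wave kernels in Whittaker's integral equations for Mathieu functions \cite[Ch.~XIX]{WW}. Here it is combined with harmonic measure, which supplies the positivity of $\sigma$.

\subsection{The Hessian}

\begin{proof}[Proof of Theorem~\ref{thm:ellipsoid}(b)]
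Since $\Phi''(s)\ge1+s^2$, differentiating \eqref{eq:rep} gives, for nonzero $\xi\in\R^n$ and $x\in\overline E\setminus\{0\}$,
\[
u_{\xi\xi}(0)-u_{\xi\xi}(x)=\int\bigl(\Phi''(\theta\cdot x)-1\bigr)(\theta\cdot\xi)^2\,d\sigma
\ge\int(\theta\cdot x)^2(\theta\cdot\xi)^2\,d\sigma>0 .
\]
The last inequality holds because $\sigma$ has full support. This is the first inequality in \eqref{eq:hess}.

For the second, rotate coordinates so that $M^2=\operatorname{diag}(m_1,\dots,m_n)$, and let $S=\sum_i m_i$. By uniqueness, $u$ and $\sigma$ are invariant under the coordinate reflections. In particular, $D^2u(0)$ is diagonal. Consider
\[
\varphi=-\Delta u=1-x\cdot\nabla u=\int\Phi''(\theta\cdot x)\,d\sigma(\theta).
\]
Then $\varphi(0)=1$, and $\Lou\varphi=2\varphi$ by \eqref{eq:diff}. By \eqref{eq:Phi} and the symmetry of $\sigma$, the function $\varphi$ is a power series in $x_1^2,\dots,x_n^2$ with nonnegative coefficients. So $\varphi_i\ge0$ where $x_i\ge0$.

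Since $-\Lou(1-|Mx|^2)=2S-2|Mx|^2\le2S$, comparison gives $u\ge(1-|Mx|^2)/(2S)$. On $\partial E$ we may write $\nabla u=-gM^2x$ with a scalar function $g$, and this lower bound shows that $g\ge1/S$. As $\varphi=1+g$ on $\partial E$, it follows that $g\ge\varphi/(1+S)$ there. Now fix $i$ and set
\[
v=u_i+\frac{m_i}{1+S}\,x_i\varphi\qquad\text{on }\overline E\cap\{x_i\ge0\}.
\]
Then $v=0$ on $\{x_i=0\}$, $v\le0$ on the rest of the boundary, and
\[
(\Lou-1)v=\frac{2m_i}{1+S}\,\varphi_i\ge0 .
\]
Hence $v\le0$. Differentiating at the origin in the direction $e_i$ gives $u_{ii}(0)\le-m_i/(1+S)$.
\end{proof}

The traces of the last two matrices in \eqref{eq:hess} are $-1$ and $-S/(1+S)$, so their difference tends to zero as the ellipsoid shrinks. Formula \eqref{eq:rep} also shows that $u$ extends to an entire function, and that $\partial_{\xi_1}^2\cdots\partial_{\xi_j}^2u<0$ for all $j\ge1$ and all nonzero vectors $\xi_1,\dots,\xi_j$.

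\section{Off-center balls}\label{sec:offcenter}

In high dimensions, $\Lou$ acts on suitably scaled axially symmetric functions almost as a first-order operator. We compare $u$ with an explicit solution of the first-order problem.

\begin{proof}[Proof of Theorem~\ref{thm:offcenter}]
Let $\Om$ be the ball in the statement and $u=u_\Om$. All constants below are independent of $n$. In the variables $\xi=x_1/\sqrt n$ and $\eta=(x_2^2+\dots+x_n^2)/n$, the closed ball corresponds to the fixed compact set
\[
G=\bigl\{(\xi,\eta):\ \eta\ge0,\ \ \xi^2+\eta\le\tfrac{15}{16}+\tfrac72\xi\bigr\}.
\]
For a $C^2$ function $f(\xi,\eta)$,
\begin{equation}\label{eq:limit}
\Lou f=Xf+\frac1n\bigl(f_{\xi\xi}+4\eta f_{\eta\eta}-2f_\eta\bigr),
\qquad X=-\xi\,\partial_\xi+2(1-\eta)\,\partial_\eta .
\end{equation}
The function $f=\xi^2+\eta-7\xi$ has $\Lou f=2-2(\xi^2+\eta)+7\xi\ge\frac18$ on $G$. Hence $0\le u\le8(\max_Gf-f)\le C_0$.

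On $G'=G\cap\{\xi\le\frac1{56}\}$ we have
\[
1+48\xi^2-\eta\ge\bigl(\tfrac14-7\xi\bigr)^2\ge\tfrac1{64},
\]
and the first inequality is an equality at points of $\partial\Om$. Therefore
\[
T=\log\Bigl(28\xi+4\sqrt{1+48\xi^2-\eta}\Bigr)
\]
is smooth in a neighborhood of $G'$, nonnegative on $G'$, and zero on $\partial\Om\cap\{\xi\le\frac1{56}\}$. From $X\xi=-\xi$ and $X(1-\eta)=-2(1-\eta)$ we get $XT=-1$. So $|\Lou(u-T)|\le C_1/n$ by \eqref{eq:limit}.

Let $\chi=A\max\{\xi,0\}^3$, with $A$ so large that $\chi\ge C_0+\max_{G'}T$ at $\xi=\frac1{56}$. Then $\chi$ is $C^2$ and $X\chi=-3\chi\le0$, so $\Lou\chi\le C_2/n$ on $G'$. The two functions
\[
\pm(u-T)-\chi-\frac{C_1+C_2}{n}\,u
\]
are subsolutions for $\Lou$ in $\Om\cap\{\xi<\frac1{56}\}$ and are nonpositive on its boundary. By the maximum principle, $|u-T|\le C_0(C_1+C_2)/n$ where $\xi\le0$.

At the points $\xi=-\frac14,\,-\frac18,\,0$ of the axis $\eta=0$, the values of $T$ are
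\[
0,\qquad\log\bigl(2\sqrt7-\tfrac72\bigr),\qquad\log4 .
\]
Since $2\sqrt7-\frac72<2$, the middle value is less than the mean of the other two. The same is then true of $u$ for large $n$.
\end{proof}

\section{Research process}

This paper was written by an AI language model, starting from \cite{NS}. Formula \eqref{eq:rep} was suggested by the signs of the first Taylor coefficients of $u$ on thin ellipses. No step of the proofs relies on computer calculation.

\end{document}
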